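\documentclass[a4paper,11pt,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=2.7cm]{geometry}

\newcommand{\R}{\mathbb R}
\newcommand{\cb}{\mathcal B}
\newcommand{\cac}{\mathcal C}
\newcommand{\cH}{\mathcal H}
\newcommand{\cn}{\mathcal N}
\newcommand{\bW}{\mathbf W}
\newcommand{\al}{\alpha}
\newcommand{\be}{\beta}
\newcommand{\ga}{\gamma}
\newcommand{\ep}{\varepsilon}
\newcommand{\ka}{\kappa}
\newcommand{\la}{\lambda}
\newcommand{\vp}{\varphi}
\newcommand{\wt}{\widetilde}
\newcommand{\ip}[2]{\langle #1,#2\rangle}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{hypothesis}{Hypothesis}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\begin{document}

\title[The Stratonovich heat equation by a change of variables]
{The Stratonovich heat equation: continuity and weak approximations
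by a change of variables}
\author{Claude}
\date{Autonomous unpublished manuscript}

\keywords{stochastic heat equation; Stratonovich integral;
Doss--Sussmann transformation; convergence in law}
\subjclass[2020]{60H15, 60F17, 35K58}

\begin{abstract}
Deya, Jolis and Quer-Sardanyons used convolutional rough paths to show that the
solution of a Stratonovich heat equation on $(0,1)$, with nonlinear
multiplicative trace-class noise, is a locally Lipschitz function of the noise
path. We give an elementary proof of their theorem. The solution is written as
the flow of the diffusion coefficient, run for a time given by the solution of
the additive equation. This removes the noise and leaves a semilinear heat
equation with an integrable right-hand side. The convergence in law of the
Donsker and Kac--Stroock approximations then follows without Skorokhod embedding.
\end{abstract}

\maketitle

\section{Introduction and main results}\label{sec:intro}

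Our starting point is the article \cite{DJQ} of Deya, Jolis and
Quer-Sardanyons, which deals with the equation
\begin{equation}\label{eq:strato}
Y_t=S_t\psi+\int_0^tS_{t-u}\big(f(Y_u)\circ dW_u\big),\qquad t\in[0,T].
\end{equation}
Here $S_t=e^{t\Delta}$ is the Dirichlet heat semigroup on $(0,1)$, the function
$f:\R\to\R$ acts pointwise, and $W$ is a Wiener process in $L^2(0,1)$. They prove
that $Y$ depends in a locally Lipschitz way on the path of $W$. From this they
deduce weak approximation results, which are multiplicative counterparts of
those of \cite{BJQ}.

Their proof expands the integral in \eqref{eq:strato} to second order, within the
convolutional rough paths theory of Gubinelli and Tindel \cite{GT}. Pathwise
methods have since reached much rougher noises: see Hairer and Pardoux \cite{HP}
or Shao, Li and Oh \cite{SLO} and, for global bounds, Esquivel and
Schwarzfischer \cite{ES} or Sauer and Steele \cite{SS}. These works rest on rough
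integration or on regularity structures. Our purpose is to show that, for the
results of \cite{DJQ}, the chain rule and classical heat estimates suffice.

Let $e_k(\xi):=\sqrt2\sin(k\pi\xi)$ and $\mu_k:=\pi^2k^2$, so that
$-\Delta e_k=\mu_ke_k$. We keep the assumptions of \cite{DJQ}.

\begin{hypothesis}\label{hyp:noise}
One has $W_t=\sum_{k\ge1}\sqrt{\la_k}\,\be^k_te_k$, where the $\be^k$ are
independent Brownian motions, $\la_k\ge0$, and $\sum_k\la_kk^{4\eta}<\infty$ for
some $\eta\in(0,\frac18)$.
\end{hypothesis}

\begin{hypothesis}\label{hyp:f}
The function $f$ is of class $\cac^3$, and $f,f',f'',f'''$ are bounded.
\end{hypothesis}

Let $\Phi:\R^2\to\R$ be the flow of $f$:
\begin{equation}\label{eq:flow}
\Phi_x(x,z)=f(\Phi(x,z)),\qquad \Phi(0,z)=z,
\end{equation}
where subscripts on $\Phi$ denote partial derivatives. The classical
Doss--Sussmann substitution $Y=\Phi(W,Z)$ brings in the square of the space
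derivative $\nabla W$, which has no meaning under Hypothesis~\ref{hyp:noise}. We
modify it, and argue as follows.

\smallskip
\noindent{\it (a)} We write $Y=\Phi(X,Z)$, where $X_t=\int_0^tS_{t-u}\,dW_u$.
The noise still cancels, because $(\partial_t-\Delta)X=\dot W$. What remains is
that $(\partial_t-\Delta)Z$ equals a quadratic form in $(\nabla X,\nabla Z)$, and
now $\nabla X$ is square integrable.

\smallskip
\noindent{\it (b)} We rule out a blow-up caused by the quadratic term. An energy
estimate bounds the solution in $L^2$. Restarting $X$ from zero makes the
coefficient of $|\nabla Z|^2$ small, and this turns the $L^2$ bound into a
gradient bound. The Lipschitz estimate is then an instance of Gronwall's lemma.

\smallskip
To state the results, let $\cb_{a,p}$ be the fractional Sobolev space with norm
$\|(-\Delta)^a\vp\|_{L^p(0,1)}$. Put $\cb_a:=\cb_{a,2}$ and $\cb:=L^2(0,1)$, so
that
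\[
\|\vp\|_{\cb_a}^2=\sum_{k\ge1}\mu_k^{2a}\ip{\vp}{e_k}^2,\qquad
\cb_{1/2}=H^1_0(0,1),\qquad \|\vp\|_{\cb_{1/2}}=\|\nabla\vp\|_\cb .
\]
The space of continuous functions on $[0,1]$ is denoted by $\cb_\infty$ and its
norm by $\|\cdot\|_\infty$. Given a Banach space $V$ and $\al\in(0,1)$, the
spaces $\cac^0(V)$ and $\cac^\al(V)$ of continuous and of $\al$-H\"older paths
$[0,T]\to V$ carry
\[
\cn[y;\cac^0(V)]:=\sup_t\|y_t\|_V,\qquad
\cn[y;\cac^\al(V)]:=\sup_{s<t}\frac{\|y_t-y_s\|_V}{(t-s)^\al}.
\]
We shorten the second quantity to $[y]_\al$ when $V=\cb_\eta$ or $V=\R$.

Let $\wt W$ be a process on the probability space of $W$ whose paths are
absolutely continuous in $\cb_{\eta,2p}$ for all $p\ge1$, and let $\wt Y$ be the
pathwise solution of
\begin{equation}\label{eq:tilde}
\wt Y_t=S_t\wt\psi+\int_0^tS_{t-u}\big(f(\wt Y_u)\,d\wt W_u\big).
\end{equation}
The main result is \cite[Theorem 1.1]{DJQ}. It is stated there for some $\ep$ and
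some $p$. The proof below gives an explicit range, which includes $p=1$.

\begin{theorem}\label{thm:continuity}
Assume Hypotheses \ref{hyp:noise} and \ref{hyp:f}. Let
$\ga\in(\frac12,\frac12+\eta)$, $\ep\in(0,\frac12+\eta-\ga)$ and $p\ge1$. There
is a deterministic function $F:(\R^+)^4\to\R^+$, bounded on bounded sets, such
that for all $\psi,\wt\psi\in\cb_\ga$, almost surely,
\begin{multline}\label{eq:main}
\cn[Y-\wt Y;\cac^0(\cb_\ga)]\le
F\Big(\|\psi\|_{\cb_\ga},\|\wt\psi\|_{\cb_\ga},
\cn[W;\cac^{\frac12-\ep}(\cb_{\eta,2p})],
\cn[\wt W;\cac^{\frac12-\ep}(\cb_{\eta,2p})]\Big)\\
\times\Big\{\|\psi-\wt\psi\|_{\cb_\ga}
+\cn[W-\wt W;\cac^{\frac12-\ep}(\cb_{\eta,2p})]\Big\},
\end{multline}
the right-hand side being read as $+\infty$ if an argument of $F$ is infinite.
\end{theorem}

For the application, take $T=1$. Given a real process $\be$ and independent
copies $(\be^k)_{k\ge1}$ of it, set
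$\bW(\be^\cdot):=\sum_k\sqrt{\la_k}\,\be^ke_k$. Two approximations of $W$ are
considered.

\smallskip
\noindent{\it (i)} The \emph{Donsker approximation} is $W^n:=\bW(S^{n,\cdot})$,
with
\[
S^n_t:=\sqrt n\int_0^t\chi_{\lceil nu\rceil}\,du .
\]
The $\chi_j$ are i.i.d.\ centered variables of variance one, with finite moments
of all orders.

\smallskip
\noindent{\it (ii)} The \emph{Kac--Stroock approximation} is
$W^n:=\bW(\theta^{n,\cdot})$, with
\[
\theta^n_t:=\sqrt n\int_0^t(-1)^{\zeta+N(nu)}\,du .
\]
Here $N$ is a standard Poisson process and $\zeta$ is an independent fair
Bernoulli variable.

\smallskip
The second result is \cite[Theorem 1.2]{DJQ}.

\begin{theorem}\label{thm:approx}
In the setting of Theorem \ref{thm:continuity}, let $Y^n$ solve
\eqref{eq:tilde} with $\wt\psi=\psi$ and with $\wt W$ replaced by either of the
processes $W^n$. Then $Y^n\to Y$ in law in $\cac^0(\cb_\ga)$.
\end{theorem}

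Section \ref{sec:strato} fixes the meaning of the equations. Theorem
\ref{thm:continuity} is proved in Section \ref{sec:doss}, and Theorem
\ref{thm:approx} in Section \ref{sec:law}. The facts on Sobolev spaces that we
need are in the appendix. No estimate from \cite{DJQ} is used.

\begin{remark}
The ingredients have the following origins. The flow transformation is due to
Doss \cite{Doss} and Sussmann \cite{Suss}, and the analogy with their setting is
already drawn, as a heuristic, in \cite[Remark 1.3]{DJQ}. For parabolic equations
whose noise is constant or smooth in space, the transformation is standard
\cite{LS,BM,FO}. The closest work of this kind that we know is that of Lechiheb
\cite{Lech}, on a Burgers equation with a noise depending on time only. There too
the transformation is restarted on short intervals to make the quadratic
coefficient small. For $f(y)=y$ our substitution reads $Y=e^XZ$, which is the
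device of Hairer and Labb\'e \cite{HL} for the linear parabolic Anderson model.
Step {\it (a)} combines their idea with that of Doss and Sussmann. In step
{\it (b)}, exponential test functions are the classical tool for quadratic
gradient terms \cite{LSU}, and the choice of a scale depending on the norm to be
estimated is familiar from a priori bounds such as those of \cite{MW}.
\end{remark}

From now on Hypotheses \ref{hyp:noise} and \ref{hyp:f} are in force and
$\ga\in(\frac12,\frac12+\eta)$ is fixed. Note that $\ga<\frac34$. The value of
the constant $C$ may differ at each occurrence.

\section{The Stratonovich equation}\label{sec:strato}

\subsection{The noise}
If the $\be^k$ are copies of a continuous process $\be$ with $\be_0=0$, then the
definition of the $\cb_\eta$ norm gives
\begin{equation}\label{eq:lift}
E\big[[\bW(\be^\cdot)]_\al^2\big]
\le\sum_k\la_k\mu_k^{2\eta}\,E\big[[\be^k]_\al^2\big]
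=C\,E\big[[\be]_\al^2\big].
\end{equation}
When this is finite, $\sum_k\la_k\mu_k^{2\eta}[\be^k]^2_\al<\infty$ a.s., so the
series $\bW(\be^\cdot)$ converges a.s.\ in $\cac^\al(\cb_\eta)$. In particular,
$W\in\cac^\al(\cb_\eta)$ a.s.\ for all $\al<\frac12$. We also record the
elementary inequality
\begin{equation}\label{eq:interp}
[y]_a\le[y]_b^{a/b}\,\big(2\sup_t\|y_t\|\big)^{1-a/b},\qquad 0<a<b<1.
\end{equation}

\subsection{Existence and uniqueness of solutions}
Let $P:=\frac12\sum_k\la_ke_k^2$, a uniformly convergent series. As usual, by the
solution of \eqref{eq:strato} we mean that of the It\^o equation
\begin{equation}\label{eq:ito}
Y_t=S_t\psi+\int_0^tS_{t-u}\big(f(Y_u)\,dW_u\big)
+\int_0^tS_{t-u}\big(P\,(ff')(Y_u)\big)\,du .
\end{equation}
This is also how $Y$ is constructed in \cite[Section 2.2]{DJQ}. The drift is
Lipschitz on $\cb$, and
$\sum_k\la_k\|(f(y)-f(\bar y))e_k\|_\cb^2\le C\|y-\bar y\|_\cb^2$. Under these
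Lipschitz conditions, \eqref{eq:ito} has a unique adapted solution with
continuous paths in $\cb$ \cite[Theorem 7.4]{DPZ}.

We call a deterministic path $w_t=w_0+\int_0^t\dot w_u\,du$ \emph{regular} if
$\dot w\in L^1(0,T;\cb_\infty)$ or $\dot w\in L^2(0,T;\cb)$. The paths of $\wt W$
are regular, since $\cb_{\eta,2p}$ is reflexive and embeds in $\cb_\infty$ for
large $p$. For regular $w$, the equation
\begin{equation}\label{eq:regular}
Y_t=S_t\psi+\int_0^tS_{t-u}\big(f(Y_u)\,\dot w_u\big)\,du
\end{equation}
has a unique solution in $\cac^0(\cb)$, by Picard iteration. Indeed, the
Cauchy--Schwarz inequality gives
\[
\Big\|\int_0^tS_{t-u}\big((f(y_u)-f(\bar y_u))\dot w_u\big)du\Big\|_\cb^2
\le C_w\int_0^tm_u\,\|y_u-\bar y_u\|_\cb^2\,du
\]
with $m$ integrable. In the first case $m_u=\|\dot w_u\|_\infty$. In the second
$m_u=\|\dot w_u\|_\cb^2$, by \eqref{eq:L1} with $b=0$.

\section{A Doss--Sussmann type analysis of the equation}\label{sec:doss}

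Fix $\al\in(\ga-\eta,\frac12)$ and set $\ka:=\al+\eta-\ga\in(0,\frac18)$. Theorem
\ref{thm:continuity} will follow at once from the next statement.

\begin{theorem}\label{thm:map}
There is a map $\Gamma:\cb_\ga\times\cac^\al(\cb_\eta)\to\cac^0(\cb_\ga)$, Borel
in its second variable for the topology of $\cac^0(\cb_\eta)$, with the following
properties.
\begin{itemize}
\item[(i)] There is a non-decreasing function $L:\R^+\to\R^+$ such that
\[
\cn[\Gamma(\psi,w)-\Gamma(\wt\psi,\wt w);\cac^0(\cb_\ga)]
\le L(M)\big\{\|\psi-\wt\psi\|_{\cb_\ga}+[w-\wt w]_\al\big\}
\]
whenever $\|\psi\|_{\cb_\ga}$, $\|\wt\psi\|_{\cb_\ga}$, $[w]_\al$ and
$[\wt w]_\al$ are at most $M$.
\item[(ii)] If $w$ is regular, then $\Gamma(\psi,w)$ is the solution of
\eqref{eq:regular}.
\item[(iii)] Almost surely, $\Gamma(\psi,W)$ is the solution of \eqref{eq:ito}.
\end{itemize}
\end{theorem}

All the estimates will be made for \emph{smooth} paths, by which we mean
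continuously differentiable paths $w:[0,T]\to\cb_\eta$. Constants may depend on
$f,T,\eta,\ga,\al$ without mention.

\subsection{Tools: the additive equation and the flow}

\begin{lemma}\label{lem:X}
Let $w$ be smooth, and set $X^s_t:=\int_s^tS_{t-u}\dot w_u\,du$ for
$0\le s\le t\le T$. Then
\[
\|X^s_t\|_{\cb_\ga}\le C[w]_\al,\qquad
\|X^s_t\|_\infty\le C[w]_\al\,(t-s)^{\frac14+\ka}.
\]
\end{lemma}

\begin{proof}
Integration by parts gives
\[
X^s_t=S_{t-s}(w_t-w_s)-\int_s^t\Delta S_{t-u}(w_t-w_u)\,du .
\]
By \eqref{eq:smoothing}, it follows that
$\|X^s_t\|_{\cb_b}\le C[w]_\al(t-s)^{\al+\eta-b}$ for $\eta\le b\le\ga$. Take
$b=\ga$ for the first bound. For the second, take $b=\ga-\frac14>\frac14$ and use
\eqref{eq:embedding}.
\end{proof}

As the flow of a bounded $\cac^3$ vector field, $\Phi$ belongs to $\cac^3(\R^2)$.
It satisfies $\Phi(x,\Phi(-x,y))=y$ and $|\Phi(x,z)-z|\le C|x|$. Differentiating
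\eqref{eq:flow}, we find
\begin{equation}\label{eq:derivatives}
\begin{aligned}
\Phi_{xx}&=(ff')(\Phi),&\qquad
\Phi_z&=\exp\int_0^xf'(\Phi(v,z))\,dv,\\
\Phi_{xz}&=f'(\Phi)\,\Phi_z,&
\Phi_{zz}&=\Phi_z\int_0^xf''(\Phi(v,z))\,\Phi_z(v,z)\,dv .
\end{aligned}
\end{equation}
For two functions $X,Z\in\cb_{1/2}$, define
\begin{equation}\label{eq:G}
G(X,Z):=\frac{\Phi_{xx}(X,Z)|\nabla X|^2+2\Phi_{xz}(X,Z)\nabla X\,\nabla Z
+\Phi_{zz}(X,Z)|\nabla Z|^2}{\Phi_z(X,Z)} .
\end{equation}

\begin{lemma}\label{lem:G}
The map $G:\cb_{1/2}\times\cb_{1/2}\to L^1(0,1)$ is Lipschitz on bounded sets.
For each $r>0$ there is $C_r$ such that, if $\|X\|_\infty\le r$ and $Z$ is
arbitrary, then $C_r^{-1}\le\Phi_z(X,Z)\le C_r$ and, pointwise,
\begin{equation}\label{eq:Gbound}
|G(X,Z)|\le C_r\big(|\nabla X|^2+|\nabla X||\nabla Z|+|X||\nabla Z|^2\big).
\end{equation}
\end{lemma}

\begin{proof}
Each term of $G$ is a $\cac^1$ function of $(X,Z)$ times a product of two
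gradients. Since $\cb_{1/2}\subset\cb_\infty$, the first claim follows from the
Cauchy--Schwarz inequality. The bounds are read off from \eqref{eq:derivatives},
because $f,f',f''$ are bounded.
\end{proof}

\subsection{The transformed equation}
In this subsection and the next, $w$ is smooth, $\psi\in\cb_\ga$, and $Y$ solves
\eqref{eq:regular}. For $0\le s\le t\le T$ we define
\[
Z^s_t:=\Phi(-X^s_t,Y_t),\qquad\text{so that}\qquad Y_t=\Phi(X^s_t,Z^s_t).
\]
We write $X:=X^0$ and $Z:=Z^0$. The parabolic Sobolev space $\cH_s$ is recalled
in the appendix.

\begin{proposition}\label{prop:transform}
For $s<T$, the paths $Y,X^s,Z^s$ belong to $\cH_s$, and
$(\partial_t-\Delta)Z^s=G(X^s,Z^s)$ a.e.\ on $(s,T)\times(0,1)$. Consequently,
\begin{equation}\label{eq:Z}
Z^s_t=S_{t-s}Y_s+\int_s^tS_{t-u}\,G(X^s_u,Z^s_u)\,du .
\end{equation}
\end{proposition}

\begin{proof}
The forcing terms $f(Y)\dot w$ and $\dot w$ are bounded in $\cb$. By Lemma
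\ref{lem:H}, $Y$ and $X^s$ belong to $\cH_s$, hence so does $Z^s$, and the chain
rule applies to $Y=\Phi(X^s,Z^s)$. It gives
\[
(\partial_t-\Delta)Y=\Phi_x(X^s,Z^s)\,(\partial_t-\Delta)X^s
+\Phi_z(X^s,Z^s)\big\{(\partial_t-\Delta)Z^s-G(X^s,Z^s)\big\}.
\]
The left-hand side and the first term on the right both equal $f(Y)\dot w$. As
$\Phi_z>0$, the expression in braces vanishes. Finally, $Z^s_s=Y_s$.
\end{proof}

\subsection{A priori estimates on the solution}

\begin{proposition}\label{prop:apriori}
If $\|\psi\|_{\cb_\ga}\le M$ and $[w]_\al\le M$, then $X$ and $Z$ belong to
$\cac^0(\cb_\ga)$, with norms bounded in terms of $M$ only.
\end{proposition}

\begin{proof}
In this proof constants may depend on $M$. By Lemma \ref{lem:X}, both
$\|X^s_t\|_\infty$ and $\|\nabla X^s_t\|_\cb$ are bounded uniformly in $s\le t$.
In particular, Lemma \ref{lem:G} applies with one value of $r$ throughout.

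\smallskip
\noindent\textbf{Step 1: a bound in $\cb$.}
By \eqref{eq:Gbound}, there is a constant $K\ge1$ such that
$|G(X,Z)|\le\frac K2(|\nabla X|^2+|\nabla Z|^2)$. Set
\[
H_t:=\cosh(KZ_t),\qquad h(t):=\int_0^1H_t\,d\xi,\qquad
D(t):=\int_0^1H_t\,|\nabla Z_t|^2\,d\xi .
\]
The function $h$ is absolutely continuous because $Z\in\cH_0$. Since
$\sinh(KZ)$ vanishes at the boundary and $|\sinh|\le\cosh$, an integration by
parts gives, for a.e.\ $t$,
\[
h'=K\int_0^1\sinh(KZ)\big(\Delta Z+G(X,Z)\big)\,d\xi
\le-K^2D+\frac{K^2}2\big(D+\|H\|_\infty\|\nabla X\|_\cb^2\big).
\]
Moreover, $\|H\|_\infty\le h+\|\nabla H\|_{L^1}\le h+K\sqrt{hD}$. Therefore
\[
h'\le-\tfrac12K^2D+Ch+C\sqrt{hD}\le Ch .
\]
As $h(0)\le\cosh(K\|\psi\|_\infty)\le C$, we get $h\le C$ on $[0,T]$. Now
$\|Z_t\|_\cb^2\le2h(t)$ and $|Y-Z|\le C|X|$, whence
\begin{equation}\label{eq:L2}
\sup_t\|Y_t\|_\cb\le C .
\end{equation}

\smallskip
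\noindent\textbf{Step 2: a bound in $\cb_{1/2}$.}
Let $R:=1+\sup_t\|\nabla Y_t\|_\cb$, which is finite because $Y\in\cH_0$. The
identity $\nabla Y=f(Y)\nabla X^s+\Phi_z(X^s,Z^s)\nabla Z^s$ shows that, for all
$s\le t$,
\begin{equation}\label{eq:equiv}
\|\nabla Z^s_t\|_\cb\le CR,\qquad
\|\nabla Y_t\|_\cb\le C\big(1+\|\nabla Z^s_t\|_\cb\big).
\end{equation}
Let $\tau\in(0,1]$ and $t\in[0,T]$, and consider \eqref{eq:Z} with
$s:=\max(t-\tau,0)$. Its first term satisfies
$\|S_{t-s}Y_s\|_{\cb_{1/2}}\le C\tau^{-1/2}$. This follows from \eqref{eq:L2} and
\eqref{eq:smoothing} if $s=t-\tau$, and from $\|\psi\|_{\cb_{1/2}}\le M$ if
$s=0$. For the second term, \eqref{eq:Gbound}, \eqref{eq:equiv} and Lemma
\ref{lem:X} give
\begin{equation}\label{eq:GL1}
\|G(X^s_u,Z^s_u)\|_{L^1}\le C\big(R+(u-s)^{\frac14+\ka}R^2\big).
\end{equation}
By \eqref{eq:L1}, $S_{t-u}$ maps $L^1$ to $\cb_{1/2}$ with norm at most
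$C(t-u)^{-3/4}$. We integrate over $u\in[s,t]$, use the second bound in
\eqref{eq:equiv}, and take the supremum over $t$. The result is
\[
R\le C\big(\tau^{-\frac12}+\tau^{\frac14}R+\tau^{\frac12+\ka}R^2\big)
\qquad\text{for all }\tau\in(0,1].
\]
Choose $\tau=R^{-2/(1+\ka)}$. The first and third terms then equal
$R^{1/(1+\ka)}$, and the second equals $R^{(1/2+\ka)/(1+\ka)}$, which is no
larger. Thus $R\le CR^{1/(1+\ka)}$, that is, $R\le C$.

\smallskip
\noindent\textbf{Step 3: a bound in $\cb_\ga$.}
We now know that $G(X,Z)$ is bounded by $C$ in $\cac^0(L^1)$. As
$\ga+\frac14<1$, formula \eqref{eq:Z} with $s=0$ and the estimate \eqref{eq:L1}
show that $Z\in\cac^0(\cb_\ga)$, with norm at most $C$. For the same reason $X$
is continuous in $\cb_\ga$, and it is bounded there by Lemma \ref{lem:X}.
\end{proof}

\subsection{Comparison of smooth solutions}

\begin{proposition}\label{prop:lip}
Let $(X,Z)$ and $(\wt X,\wt Z)$ be associated with two pairs $(\psi,w)$ and
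$(\wt\psi,\wt w)$ as in Proposition \ref{prop:apriori}, and put
$\delta:=\|\psi-\wt\psi\|_{\cb_\ga}+[w-\wt w]_\al$. Then, with $C$ depending only
on $M$,
\[
\cn[X-\wt X;\cac^0(\cb_\ga)]+\cn[Z-\wt Z;\cac^0(\cb_\ga)]\le C\delta .
\]
\end{proposition}

\begin{proof}
The bound on $X-\wt X$ is Lemma \ref{lem:X} for $w-\wt w$. By Proposition
\ref{prop:apriori}, both pairs stay in a bounded set, on which $G$ is Lipschitz.
So \eqref{eq:Z} and \eqref{eq:L1} yield
\[
\|Z_t-\wt Z_t\|_{\cb_\ga}\le C\delta
+C\int_0^t(t-u)^{-\ga-\frac14}\|Z_u-\wt Z_u\|_{\cb_\ga}\,du .
\]
Choose $\rho$ so large that
$C\int_0^\infty u^{-\ga-1/4}e^{-\rho u}du\le\frac12$. Then
$\sup_te^{-\rho t}\|Z_t-\wt Z_t\|_{\cb_\ga}\le2C\delta$.
\end{proof}

\subsection{Proof of Theorems \ref{thm:map} and \ref{thm:continuity}}

\begin{proof}[Proof of Theorem \ref{thm:map}]
\textbf{Step 1: construction of $\Gamma$.}
For $w\in\cac^\al(\cb_\eta)$, set
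\[
w^{(n)}_t:=n\int_{t-1/n}^tw_{\max(u,0)}\,du .
\]
These paths are smooth and linear in $w$. They satisfy
$[w^{(n)}]_\al\le[w]_\al$ and converge to $w$ in $\cac^0(\cb_\eta)$. By
\eqref{eq:interp}, $[w^{(n)}-w]_{\al'}\to0$ for $\al'\in(\ga-\eta,\al)$.
Proposition \ref{prop:lip}, applied with the exponent $\al'$, shows that the
pairs $(X^{(n)},Z^{(n)})$ associated with $(\psi,w^{(n)})$ converge in
$\cac^0(\cb_\ga)^2$. Call the limit $(X,Z)$, and define
\[
\Gamma(\psi,w):=\Phi(X,Z).
\]
The bounds of Propositions \ref{prop:apriori} and \ref{prop:lip}, now with the
exponent $\al$, pass to the limit. By Lemma \ref{lem:composition},
$\Phi:\cb_\ga^2\to\cb_\ga$ is Lipschitz on bounded sets. This proves (i).

For fixed $n$, the map $w\mapsto(X^{(n)},Z^{(n)})$ is continuous for the topology
of $\cac^0(\cb_\eta)$, again by Proposition \ref{prop:lip}, and its value at time
$t$ depends only on $w|_{[0,t]}$. Hence $\Gamma(\psi,\cdot)$ is Borel, and
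$(X,Z)$ is adapted when $w=W$. Finally, the equations for $X^{(n)}$ and $Z^{(n)}$
pass to the limit in $\cb_{-1/2}$, the dual of $\cb_{1/2}$, which contains $L^1$:
\begin{equation}\label{eq:weak}
X_t=\int_0^t\Delta X_u\,du+w_t-w_0,\qquad
Z_t=\psi+\int_0^t\big(\Delta Z_u+G(X_u,Z_u)\big)\,du .
\end{equation}

\smallskip
\noindent\textbf{Step 2: identification.}
Take $w=W$, and write $V:=(X,Z)$ and $U:=\Phi(V)$. Let $\Pi_m$ be the projection
onto the span of $e_1,\dots,e_m$. By \eqref{eq:weak}, $V^m:=(\Pi_mX,\Pi_mZ)$ is a
finite-dimensional continuous semimartingale, whose second component has finite
variation. Fix $j\ge1$ and set
\[
A^m:=e_j\,\Phi_x(V^m),\qquad B^m:=e_j\,\Phi_z(V^m),\qquad
P_m:=\tfrac12\sum_{k\le m}\la_ke_k^2 .
\]
The finite-dimensional It\^o formula gives
\begin{multline}\label{eq:itom}
\ip{\Phi(V^m_t)}{e_j}=\ip{\Pi_m\psi}{e_j}
+\int_0^t\Big\{\ip{\Pi_m\Delta X_u}{A^m_u}
+\ip{\Pi_m(\Delta Z_u+G(V_u))}{B^m_u}\Big\}\,du\\
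+\int_0^t\ip{\Pi_mA^m_u}{dW_u}+\int_0^t\ip{P_m\Phi_{xx}(V^m_u)}{e_j}\,du .
\end{multline}

Let $m\to\infty$. In each space $\cb_a$, the projections $\Pi_m$ tend to the
identity uniformly on compact sets. Hence $V^m\to V$ in $\cac^0(\cb_{1/2})^2$,
while $\Pi_m\Delta X$ and $\Pi_m(\Delta Z+G(V))$ converge in
$\cac^0(\cb_{-1/2})$. By Lemma \ref{lem:composition}(i), and since $e_j$ vanishes
at the boundary, $A^m$ and $B^m$ converge in $\cac^0(\cb_{1/2})$ to
\[
A:=e_j\Phi_x(V)=e_jf(U)\qquad\text{and}\qquad B:=e_j\Phi_z(V).
\]
The expression in braces therefore converges, uniformly in time, to
\begin{align*}
&-\ip{\nabla X}{\nabla A}-\ip{\nabla Z}{\nabla B}+\ip{G(V)}{B}\\
&\qquad=-\ip{\Phi_x(V)\nabla X+\Phi_z(V)\nabla Z}{\nabla e_j}
=-\ip{\nabla U}{\nabla e_j}=-\mu_j\ip{U}{e_j}.
\end{align*}
Here the terms with second derivatives of $\Phi$ have cancelled by \eqref{eq:G}.
The stochastic integral converges in $L^2(\Omega)$, by It\^o's isometry and
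dominated convergence, because $\|\Pi_mA^m_u\|_\cb\le\sup|f|$. In the last
integral, $P_m\Phi_{xx}(V^m)$ converges uniformly to $P\,(ff')(U)$. We obtain
$U_0=\psi$ and
\[
d\ip{U}{e_j}=-\mu_j\ip{U}{e_j}\,dt+\ip{e_jf(U)}{dW}+\ip{P\,(ff')(U)}{e_j}\,dt .
\]
By variation of constants, this is the $j$-th coordinate of \eqref{eq:ito}.
Uniqueness gives (iii).

If instead $w$ is regular, the ordinary chain rule gives \eqref{eq:itom} with
$\dot w_u\,du$ in place of $dW_u$ and without the last integral. Since
$\dot w\in L^1(0,T;\cb)$, the same passage to the limit shows that $U$ solves
\eqref{eq:regular}. This proves (ii).
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:continuity}]
Take $\al=\frac12-\ep$. We may assume that the arguments of $F$ in
\eqref{eq:main} are finite. Since
$\|\cdot\|_{\cb_\eta}\le\|\cdot\|_{\cb_{\eta,2p}}$, we have
$[\,\cdot\,]_\al\le\cn[\,\cdot\,;\cac^\al(\cb_{\eta,2p})]$. By Theorem
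\ref{thm:map}, $Y=\Gamma(\psi,W)$ a.s.\ and $\wt Y=\Gamma(\wt\psi,\wt W)$. So
\eqref{eq:main} holds with $F(a_1,\dots,a_4):=L(\max_ia_i)$.
\end{proof}

\section{Approximations in law}\label{sec:law}

Let $T=1$ and keep $\al\in(\ga-\eta,\frac12)$ fixed. Theorem \ref{thm:map}
measures the noise in a Hilbert norm, so \eqref{eq:lift} reduces the problem to a
single coordinate. There we use the argument behind Lamperti's invariance
principle in H\"older norm \cite{Lam}.

\subsection{A general convergence criterion}

\begin{proposition}\label{prop:criterion}
Let $\be^n_t=\int_0^t\dot\be^n_u\,du$ be real processes with
$E\int_0^1|\dot\be^n_u|^2du<\infty$ for each $n$. Assume that $\be^n$ converges
in law in $\cac^0(\R)$ to a Brownian motion and that, for every integer $q\ge1$,
\begin{equation}\label{eq:moments}
\sup_nE\big[|\be^n_t-\be^n_s|^{2q}\big]\le C_q(t-s)^q,\qquad 0\le s<t\le1 .
\end{equation}
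Then $W^n:=\bW(\be^{n,\cdot})$ has regular paths. For $\psi\in\cb_\ga$, the
solution $Y^n$ of \eqref{eq:regular} driven by $W^n$ converges in law to $Y$ in
$\cac^0(\cb_\ga)$.
\end{proposition}

\begin{proof}
Fix $b\in(\al,\frac12)$. By Kolmogorov's criterion \cite[Theorem I.2.1]{RY},
condition \eqref{eq:moments} implies that $[\be^n]_b$ is bounded in
$L^4(\Omega)$. In particular $W^n\in\cac^\al(\cb_\eta)$ a.s., by \eqref{eq:lift}.
The series $\sum_k\sqrt{\la_k}\,\dot\be^{n,k}e_k$ converges in
$L^2(\Omega\times[0,1];\cb)$, so $W^n$ has regular paths. Therefore
$Y^n=\Gamma(\psi,W^n)$.

By Skorokhod's representation theorem \cite[Theorem 6.7]{Bil}, some probability
space carries processes $\bar\be^n$, distributed as $\be^n$, which converge
uniformly a.s.\ to a Brownian motion $\bar\be$. By \eqref{eq:interp},
$[\bar\be^n-\bar\be]_\al\to0$ in probability. This sequence is bounded in $L^4$,
so it also tends to zero in $L^2$. Take independent copies, indexed by $k$, of
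the whole family $(\bar\be,\bar\be^1,\bar\be^2,\dots)$, and let $\bar W$ and
$\bar W^n$ be the corresponding series. Then \eqref{eq:lift} gives
\[
E\big[[\bar W^n-\bar W]_\al^2\big]
\le C\,E\big[[\bar\be^n-\bar\be]_\al^2\big]\longrightarrow0 .
\]
By Theorem \ref{thm:map}(i), $\Gamma(\psi,\bar W^n)\to\Gamma(\psi,\bar W)$ in
probability in $\cac^0(\cb_\ga)$. These variables have the laws of $Y^n$ and $Y$,
respectively.
\end{proof}

Both $S^n$ and $\theta^n$ converge in law in $\cac^0(\R)$ to a Brownian motion:
see \cite[Theorem 8.2]{Bil} and \cite{GHR}. In both cases
$E\int_0^1|\dot\be^n_u|^2du=n$. Theorem \ref{thm:approx} thus reduces to
\eqref{eq:moments}. The two computations are standard, and also appear in
\cite[Section 4]{DJQ}.

\subsection{Donsker approximation}
We have $S^n_t-S^n_s=\sum_ja_j\chi_j$, where $a_j/\sqrt n$ is the length of
$[s,t]\cap[\frac{j-1}n,\frac jn]$. Hence $\sum_ja_j^2\le t-s$. The
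Marcinkiewicz--Zygmund and Minkowski inequalities give
\[
E\Big[\Big|\sum_ja_j\chi_j\Big|^{2q}\Big]
\le C_q\,E\Big[\Big(\sum_ja_j^2\chi_j^2\Big)^q\Big]
\le C_q\,E\big[\chi_1^{2q}\big]\,(t-s)^q .
\]

\subsection{Kac--Stroock approximation}
For $u_1<\dots<u_{2q}$, the independence of the increments of $N$ yields
\[
E\Big[\prod_{i=1}^{2q}(-1)^{\zeta+N(nu_i)}\Big]
=\prod_{i=1}^qe^{-2n(u_{2i}-u_{2i-1})}.
\]
Expand the power of the integral, order the variables, and then keep only the
constraints $u_{2i-1}\in[s,t]$ and $u_{2i}>u_{2i-1}$. This gives
\[
E\big[|\theta^n_t-\theta^n_s|^{2q}\big]
\le(2q)!\,\Big(n\int_s^t\!\int_u^\infty e^{-2n(v-u)}\,dv\,du\Big)^q
=\frac{(2q)!}{2^q}\,(t-s)^q,
\]
and Theorem \ref{thm:approx} is proved.\qed

\appendix
\section{Fractional Sobolev spaces}

For $t>0$, one has
\begin{align}
\|S_t\vp\|_{\cb_b}&\le C\,t^{a-b}\,\|\vp\|_{\cb_a}
&&\text{if }a\le b,\label{eq:smoothing}\\
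\|S_t\vp\|_{\cb_b}&\le C\,t^{-b-\frac14}\,\|\vp\|_{L^1}
&&\text{if }b\ge0,\label{eq:L1}\\
\|\vp\|_\infty&\le C\,\|\vp\|_{\cb_b}
&&\text{if }b>\tfrac14.\label{eq:embedding}
\end{align}
All three are seen on the sine series. The first follows from
$\mu^{b-a}e^{-\mu t}\le Ct^{a-b}$. The second follows from
$|\ip{\vp}{e_k}|\le\sqrt2\|\vp\|_{L^1}$ and
$\sum_k\mu_k^{2b}e^{-2\mu_kt}\le Ct^{-2b-1/2}$. The third follows from
$\sum_k\mu_k^{-2b}<\infty$.

For $0\le s<T$, let $\cH_s:=H^1(s,T;\cb)\cap L^2(s,T;\cb_1)$, where
$\cb_1=H^2\cap H^1_0$.

\begin{lemma}\label{lem:H}
\begin{itemize}
\item[(i)] The elements of $\cH_s$ are continuous paths in $\cb_{1/2}$. For
$\vp\in\cb_{1/2}$ and $g\in L^2(s,T;\cb)$, the path
$y_t=S_{t-s}\vp+\int_s^tS_{t-u}g_u\,du$ is the unique solution in $\cH_s$ of
$(\partial_t-\Delta)y=g$, $y_s=\vp$.
\item[(ii)] If $X,Z\in\cH_s$ and $\Psi\in\cac^2(\R^2)$ with $\Psi(0,0)=0$, then
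$\Psi(X,Z)\in\cH_s$, and its derivatives $\partial_t$, $\nabla$, $\Delta$ are
given by the chain rule.
\end{itemize}
\end{lemma}

\begin{proof}
Point (i) is the standard $L^2$ theory of the heat equation
\cite[Sections 5.9.2 and 7.1.3]{Evans}. Point (ii) is the chain rule for Sobolev
functions. All the resulting terms are square integrable, because each
$y\in\cH_s$ is bounded and satisfies
\[
\int_s^T\|\nabla y_t\|_{L^4}^4\,dt
\le\sup_t\|\nabla y_t\|_\cb^2\int_s^T\|\nabla y_t\|_\infty^2\,dt<\infty.
\qedhere
\]
\end{proof}

\begin{lemma}\label{lem:composition}
The map $(X,Z)\mapsto\Psi(X,Z)$ is Lipschitz on bounded sets
\begin{itemize}
\item[(i)] from $H^1\times H^1$ to $H^1$, if $\Psi\in\cac^2(\R^2)$;
\item[(ii)] from $\cb_\ga\times\cb_\ga$ to $\cb_\ga$, if $\Psi\in\cac^3(\R^2)$
and $\Psi(0,0)=0$.
\end{itemize}
\end{lemma}

\begin{proof}
Point (i) follows from $H^1\subset\cb_\infty$ and the formula
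\begin{equation}\label{eq:grad}
\nabla\Psi(X,Z)=\Psi_x(X,Z)\nabla X+\Psi_z(X,Z)\nabla Z .
\end{equation}
For (ii), let $(c_k)_{k\ge0}$ be the orthonormal cosine basis of $L^2(0,1)$ and
put $\mu_0:=0$. For $\sigma\in[0,1]$, let $H^\sigma$ be the space with squared
norm $\sum_{k\ge0}(1+\mu_k)^\sigma\ip{\vp}{c_k}^2$. For $\sigma=0$ and
$\sigma=1$, these are the usual spaces $L^2$ and $H^1$. Multiplication by
$g\in H^1$ has norm at most $C\|g\|_{H^1}$ on both of them. By interpolation of
weighted $\ell^2$ spaces \cite[Theorem 5.4.1]{BL}, it follows that
\[
\|g\vp\|_{H^\sigma}\le C\|g\|_{H^1}\|\vp\|_{H^\sigma},\qquad 0\le\sigma\le1 .
\]
Take $\sigma=2\ga-1$. Since $\nabla e_k=\sqrt{\mu_k}\,c_k$, the quantities
$\|\vp\|_{\cb_\ga}$ and $\|\nabla\vp\|_{H^\sigma}$ are equivalent for
$\vp\in H^1_0$. Now $\Psi(X,Z)\in H^1_0$, because $\Psi(0,0)=0$. So (ii) follows
from \eqref{eq:grad}, the product estimate, and point (i) applied to $\Psi_x$ and
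$\Psi_z$.
\end{proof}

\end{document}
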